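# A short proof of the absolute continuity of Wasserstein barycenters, with no curvature assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma proved that, on a complete Riemannian manifold with Ricci curvature bounded below, a law on Wasserstein space that gives mass to absolutely continuous measures has an absolutely continuous barycenter. We give a short elementary proof, which also shows that the curvature bound is unnecessary. If a measure charges a null set, we cut that set into small cells and replace the mass of each cell by finitely many atoms. A first-order estimate and Fatou's lemma show that this lowers the barycenter functional.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $m\ge1$, with distance $d$. Let $(\mathcal W_2(M),W_2)$ be the Wasserstein space of Borel probability measures on $M$ with finite second moment. "Absolutely continuous" refers to the Riemannian volume. A *barycenter* of $\mathbb P\in\mathcal W_2(\mathcal W_2(M))$ is a minimizer of the finite functional
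$$
V(\nu)=\int W_2(\nu,\mu)^2\,d\mathbb P(\mu),\qquad \nu\in\mathcal W_2(M).
$$

**Theorem.** *If $\mathbb P\in\mathcal W_2(\mathcal W_2(M))$ gives positive mass to the set of absolutely continuous measures, then $\mathbb P$ has a unique barycenter, and this barycenter is absolutely continuous.*

### Previous results

Agueh and Carlier [1] proved absolute continuity for finitely many measures on $\mathbb R^m$, one of which has a bounded density. Kim and Pass [8] treated compact manifolds in two cases: finitely many measures, one of which is absolutely continuous, and general $\mathbb P$ giving mass to measures with bounded density.

Ma [10] proved the Theorem under the additional assumption that the Ricci curvature is bounded below. That proof has four stages:

1. It treats finitely supported $\mathbb P$ by multi-marginal transport and discrete approximation.
2. It proves an identity for the Alexandrov Hessians of the Kantorovich potentials.
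3. It bounds entropy-like functionals through Jacobian equations and Ricci comparison, and passes to general $\mathbb P$ by the consistency of barycenters.
4. It constructs a suitable functional using Souslin spaces, the Dunford–Pettis theorem and a refined de la Vallée Poussin criterion.

Han, Liu and Zhu [7] found a shorter route to related results, valid on $\mathrm{RCD}(K,N)$ spaces. They obtain absolute continuity when $\mathbb P$ gives mass to measures of *finite entropy*, or when $\mathbb P$ is finitely supported and has an absolutely continuous atom. Their argument rests on the evolution variational inequality for the heat flow, a substantial theorem that encodes the curvature bound. On metric graphs, Bertrand and Ma [2] proved absolute continuity away from the vertices, where atoms can occur.

### What is new

The proof below uses one explicit competitor and one Taylor inequality. It needs none of the four stages above, and no heat flow, entropy or duality. It treats all $\mathbb P$ at once, with no approximation of $\mathbb P$.

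The statement is also stronger than Ma's, because it has no curvature hypothesis. To my knowledge it is new in this generality.

The scheme of perturbing the barycenter independently of $\mu$ and then integrating in $\mu$ also appears in [7], where the perturbation is the heat flow. The new ingredient is the Proposition in Section 2.

### Results used without proof

Besides basic measure theory and Riemannian geometry, we use three standard facts.

* **(F1)** Optimal couplings exist, $W_2$ is a metric, and $W_2$ is lower semicontinuous under weak convergence [11, Chapters 4 and 6].
* **(F2)** If $T$ is a metric space, a closed subset of $T\times\mathbb R^m$ that projects onto $T$ contains the graph of a Borel map $T\to\mathbb R^m$. This is a special case of the Kuratowski–Ryll-Nardzewski theorem [3, Theorem 6.9.3]. It serves only to choose minimizing geodesics measurably.
* **(F3)** If $\mu,\nu\in\mathcal W_2(M)$ and $\mu$ is absolutely continuous, every optimal plan from $\mu$ to $\nu$ is concentrated on the graph of a Borel map. This is the Brenier–McCann theorem; see [4, Theorem 4.2] for complete manifolds without curvature bounds. It is used only for uniqueness.

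## 2. Reduction to a statement about two measures

**Proposition.** *Suppose that $\nu\in\mathcal W_2(M)$ is not absolutely continuous. Then there are a constant $C_1$ and measures $\nu_r\in\mathcal W_2(M)$, defined for all small $r>0$, such that*
$$
D_r(\mu):=\frac{W_2(\nu_r,\mu)^2-W_2(\nu,\mu)^2}{r^2}
$$
*has the following properties:*

**(a)** *$D_r(\mu)\le C_1\bigl(1+W_2(\nu,\mu)\bigr)$ for every $\mu\in\mathcal W_2(M)$;*

**(b)** *$D_r(\mu)\to-\infty$ as $r\to0$, for every absolutely continuous $\mu\in\mathcal W_2(M)$.*

The model case is $M=\mathbb R$, $\nu=\delta_0$ and $\nu_r=\frac12(\delta_{-2r}+\delta_{2r})$. If $a$ is a median of $\mu$, the monotone coupling gives
$$
D_r(\mu)=4-\frac4r\int|y-a|\,d\mu(y).
$$
So splitting the atom has a bounded cost for every $\mu$, and an unbounded gain if $\mu$ is spread out.

**Proof that every barycenter is absolutely continuous.** Let $\mathbb P$ be as in the Theorem, and suppose that a barycenter $\nu$ is not absolutely continuous. The functions
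$$
H_r(\mu)=C_1\bigl(1+W_2(\nu,\mu)\bigr)-D_r(\mu)
$$
are continuous in $\mu$, and nonnegative by (a). Since $\nu$ minimizes $V$,
$$
\int D_r\,d\mathbb P=r^{-2}\bigl(V(\nu_r)-V(\nu)\bigr)\ge0 .
$$
Fatou's lemma therefore gives
$$
\int\liminf_{n\to\infty}H_{1/n}\,d\mathbb P\le C_1\int\bigl(1+W_2(\nu,\mu)\bigr)\,d\mathbb P(\mu)<\infty .
$$
By (b), the integrand on the left is $+\infty$ at every absolutely continuous $\mu$. These measures thus lie in a $\mathbb P$-null set, contrary to the hypothesis. ∎

## 3. A Taylor inequality for the squared distance

Let $U\subset M$ be the domain of a chart whose image is all of $\mathbb R^m$, and identify $U$ with $\mathbb R^m$. Sums of points, dot products, the basis $e_1,\dots,e_m$ and the norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ refer to these coordinates.

For $x\in U$ and $p\in\mathbb R^m$, let $v\in T_xM$ be the vector with $g_x(v,h)=p\cdot h$ for all $h$. Put
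$$
F(x,p)=\exp_x v,\qquad |p|_x=g_x(v,v)^{1/2}.
$$
By completeness, $F$ is a smooth map from all of $\mathbb R^m\times\mathbb R^m$ to $M$.

The following lemma is a form of the well-known local semiconcavity of $d^2$. The device of stopping early along the geodesic, which avoids curvature bounds, is also standard; compare [5].

**Lemma.** *For every compact $K\subset U$ there are $\delta,C>0$ such that, whenever $x\in K$, $p\in\mathbb R^m$ and $\|h\|_\infty\le\delta$,*
$$
d\bigl(x+h,F(x,p)\bigr)^2\le |p|_x^2-2\,p\cdot h+C\,(1+|p|_x)\,\|h\|_\infty^2. \tag{1}
$$

*Proof.* The function $d^2$ is smooth near the diagonal of $M\times M$. Hence, for small $\delta\in(0,1)$, the function $(x,q,h)\mapsto d(x+h,F(x,q))^2$ is smooth near the compact set
$$
\{x\in K,\ |q|_x\le\delta,\ \|h\|_\infty\le\delta\}.
$$
Take $\delta$ also smaller than the injectivity radius on $K$. At $h=0$ the function then equals $|q|_x^2$, and its gradient in $h$ is $-2q$ by the first variation formula (see, e.g., [6]). Taylor's theorem gives a constant $C_0$ such that, on this compact set,
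$$
d\bigl(x+h,F(x,q)\bigr)^2\le|q|_x^2-2\,q\cdot h+C_0\|h\|_\infty^2 .
$$

For arbitrary $p$, apply this to $q=tp$, where $t=\delta/(1+|p|_x)\in(0,1)$. We have $d(F(x,tp),F(x,p))\le(1-t)|p|_x$. The triangle inequality and the bound $(\alpha+\beta)^2\le\alpha^2/t+\beta^2/(1-t)$ give
$$
d\bigl(x+h,F(x,p)\bigr)^2\le\frac{t^2|p|_x^2-2t\,p\cdot h+C_0\|h\|_\infty^2}{t}+(1-t)|p|_x^2 .
$$
This is (1) with $C=C_0/\delta$. ∎

## 4. Proof of the Proposition

### Step 1. The competitor

The measure $\nu$ charges a Borel set of volume zero. Cover $M$ by countably many charts as in Section 3. By inner regularity, one of them contains a compact set $K$ of Lebesgue measure zero with $\nu(K)>0$. Take $\delta$ and $C$ from the Lemma, and let $0<r\le\delta/(3m)$.

Partition $K$ by a grid of half-open cubes of side $r$. Call the pieces of positive $\nu$-measure *cells*, and let $N_r$ be their number. The corresponding cubes are disjoint and lie in the closed $r$-neighborhood of $K$ for $\|\cdot\|_\infty$. Since $K$ is compact and null, the Lebesgue measure of this neighborhood tends to $0$. Hence
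$$
N_r\,r^m\to0\qquad\text{as } r\to0. \tag{2}
$$

For each cell $Q$, let $b_Q=\nu(Q)^{-1}\int_Qx\,d\nu(x)$ be its center of mass in coordinates. Then $\|x-b_Q\|_\infty\le r$ for $x\in Q$. Spread the mass of $Q$ equally over the $2m$ points $b_Q\pm2mr\,e_j$:
$$
\nu_r=\nu|_{M\setminus K}+\sum_Q\frac{\nu(Q)}{2m}\sum_{j=1}^m\bigl(\delta_{b_Q+2mr\,e_j}+\delta_{b_Q-2mr\,e_j}\bigr).
$$
This measure belongs to $\mathcal W_2(M)$ and does not depend on $\mu$.

### Step 2. A coupling, and the proof of (a)

Fix $\mu\in\mathcal W_2(M)$, and let $(X,Y)$ be an optimal coupling of $\nu$ and $\mu$. We write $\Pr$ and $\mathrm E$ for probability and expectation, and $\mathrm E_Q$ for expectation conditioned on the event $\{X\in Q\}$.

By the Hopf–Rinow theorem and (F2), there is a random vector $\xi\in\mathbb R^m$, defined on $\{X\in K\}$, such that
$$
Y=F(X,\xi),\qquad|\xi|_X=d(X,Y).
$$
It does not depend on $r$. It is integrable because the norms $|\cdot|_x$, $x\in K$, are uniformly equivalent to $\|\cdot\|_1$.

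For each cell $Q$, choose $a_Q\in\mathbb R^m$ whose $j$-th coordinate $a_{Q,j}$ is a median of $\xi_j$ given $X\in Q$. On $\{X\in Q\}$, define
$$
\sigma_j=+1\ \text{ if }\xi_j>a_{Q,j},\qquad\sigma_j=-1\ \text{ if }\xi_j<a_{Q,j}.
$$
Each of these two cases has conditional probability at most $\frac12$. We can therefore break ties with an independent, suitably biased coin so that $\sigma_j$ is uniform on $\{\pm1\}$ given $X\in Q$. In all cases,
$$
\sigma_j\,(\xi_j-a_{Q,j})=|\xi_j-a_{Q,j}|. \tag{3}
$$

Let $J$ be uniform on $\{1,\dots,m\}$ and independent of everything else. On $\{X\in Q\}$, set
$$
Z=b_Q+2mr\,\sigma_Je_J,\qquad S_r=\frac{\|\xi-a_Q\|_1}{r}.
$$
If $X$ lies in no cell, set $Z=X$ and $S_r=0$.

Given $X\in Q$, the point $Z$ is uniform on the $2m$ points $b_Q\pm2mr\,e_j$. So $Z$ has law $\nu_r$, and $\mathrm E_Q[Z-X]=0$. The latter identity lets us subtract the constant $a_Q$ from $\xi$:
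$$
\begin{aligned}
\mathrm E_Q\bigl[\xi\cdot(Z-X)\bigr]
&=\mathrm E_Q\bigl[(\xi-a_Q)\cdot(Z-b_Q)\bigr]-\mathrm E_Q\bigl[(\xi-a_Q)\cdot(X-b_Q)\bigr]\\
&\ge 2r\,\mathrm E_Q\|\xi-a_Q\|_1-r\,\mathrm E_Q\|\xi-a_Q\|_1\\
&=r^2\,\mathrm E_QS_r .
\end{aligned}
\tag{4}
$$
Here the first term is computed from (3) by averaging over $J$, and the second is bounded using $\|X-b_Q\|_\infty\le r$.

On each cell we have $\|Z-X\|_\infty\le3mr\le\delta$. Apply (1) with $(x,p,h)=(X,\xi,Z-X)$, take expectations, and sum over the cells using (4). Since $Z=X$ outside the cells, we obtain
$$
W_2(\nu_r,\mu)^2\le\mathrm E\,d(Z,Y)^2\le\mathrm E\,d(X,Y)^2-2r^2\,\mathrm ES_r+9m^2Cr^2\bigl(1+\mathrm E\,d(X,Y)\bigr).
$$
Now $\mathrm E\,d(X,Y)^2=W_2(\nu,\mu)^2$ and $\mathrm E\,d(X,Y)\le W_2(\nu,\mu)$. With $C_1=9m^2C$, it follows that
$$
D_r(\mu)\le C_1\bigl(1+W_2(\nu,\mu)\bigr)-2\,\mathrm ES_r. \tag{5}
$$
Since $S_r\ge0$, this proves (a).

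### Step 3. A volume count, and the proof of (b)

Let $\mu$ be absolutely continuous. By (5), it suffices to show that $\mathrm ES_r\to\infty$.

Fix $L>0$, and let $B=\{p:\|p\|_1\le L\}$. For each cell $Q$, consider the compact, possibly empty, set
$$
G_Q=\bigl\{F(x,p):\ x\in\overline Q,\ p\in B,\ \|p-a_Q\|_1\le Lr\bigr\},
$$
and let $G_r=\bigcup_QG_Q$.

The smooth map $F$ is Lipschitz on the compact set $K\times B$. So each $G_Q$ has diameter $O(r)$. It also lies in the fixed compact set $F(K\times B)$, and hence has volume $O(r^m)$. The implied constants depend on $L$, but not on $Q$ or $r$. By (2),
$$
\operatorname{vol}(G_r)=O(N_r\,r^m)\to0 .
$$
Since $\mu$ is a finite absolutely continuous measure, $\mu(G_r)\to0$.

Consider the event $A_L=\{X\in K,\ \xi\in B\}$, which does not depend on $r$. On $A_L\cap\{S_r\le L\}$ we have $Y=F(X,\xi)\in G_r$ almost surely. As $Y$ has law $\mu$,
$$
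\mathrm ES_r\ge L\,\Pr\bigl(A_L\cap\{S_r>L\}\bigr)\ge L\bigl(\Pr(A_L)-\mu(G_r)\bigr).
$$
Thus $\liminf_{r\to0}\mathrm ES_r\ge L\Pr(A_L)$ for every $L$. As $L\to\infty$, the probability $\Pr(A_L)$ increases to $\nu(K)>0$. Hence $\mathrm ES_r\to\infty$, which proves (b). ∎

## 5. Existence and uniqueness

Both facts are known; see [9] for existence, and [8, 10] for uniqueness. We include the standard arguments to complete the proof of the Theorem.

**Existence.** Fix $o\in M$. The triangle inequality gives $W_2(\nu,\delta_o)^2\le2V(\nu)+2V(\delta_o)$, so a minimizing sequence for $V$ has bounded second moments. Closed balls of $M$ are compact, so the sequence is tight, and a subsequence converges weakly to some $\nu\in\mathcal W_2(M)$. By (F1) and Fatou's lemma, $\nu$ minimizes $V$.

**Uniqueness.** Let $\nu_0$ and $\nu_1$ be barycenters, and let $\nu=\frac12(\nu_0+\nu_1)$. Given $\mu$, let $\pi_i$ be an optimal plan from $\mu$ to $\nu_i$. The plan $\pi=\frac12(\pi_0+\pi_1)$ shows that
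$$
W_2(\mu,\nu)^2\le\tfrac12W_2(\mu,\nu_0)^2+\tfrac12W_2(\mu,\nu_1)^2 .
$$
Since $V(\nu)\ge V(\nu_0)=V(\nu_1)$, equality holds for $\mathbb P$-almost every $\mu$, and hence for some absolutely continuous $\mu$. For this $\mu$ the plan $\pi$ is optimal, so by (F3) it is concentrated on the graph of a Borel map $T$. The same is then true of $\pi_0$ and $\pi_1$, because $\pi_i\le2\pi$. Therefore $\nu_0=T_\#\mu=\nu_1$.

By Section 2, this unique barycenter is absolutely continuous. The Theorem is proved. ∎
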